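\documentclass{amsart}

\usepackage{amssymb}
\usepackage{times,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem*{conventions*}{Conventions}

\numberwithin{equation}{subsection}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\FW}{F\Omega^1}

\begin{document}

\title{Prismatic cohomological dimension and Frobenius--Witt differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomological dimension of the prismatization, and of the
Hodge--Tate stack, of every $p$-complete noetherian ring. It follows that
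the bound conjectured by Bhatt and Lurie holds for a local ring with perfect
residue field exactly when the ring is regular and excellent.
\end{abstract}

\maketitle

\noindent
Drinfeld \cite{Drinfeld} and Bhatt--Lurie \cite{APC,BL} realise the prismatic
cohomology \cite{BS} of a $p$-adic formal scheme $X$ as the coherent cohomology
of a stack $X^\Delta$. This stack is a formal thickening of the Hodge--Tate
stack $X^{\HT}$. Both have higher cohomology even when $X = \mathrm{Spf}(R)$ is
affine, and their cohomological dimension bounds the degrees in which a
prismatic crystal can have cohomology. For $R = \mathbf{Z}_p$ the bound is $1$,
thanks to the Sen operator \cite[\S 3.5]{APC}; explicit complexes for smooth
formal schemes over $p$-adic rings of integers are given in \cite{AHLB}. Bhatt
and Lurie conjectured \cite[Conjecture 10.1]{BL} that $X^{\HT}$ has
cohomological dimension at most $\dim(R)$ whenever $R$ is a $p$-complete regular
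local ring with perfect residue field. A recent preprint of Li \cite{Li}
disproves this using a non-excellent discrete valuation ring of Datta--Smith
\cite{DattaSmith}, gives further families of counterexamples, and recovers the
bound under an excellence hypothesis. (We quote that preprint from memory of its
abstract, and no proof below depends on it.) The problem remains to find the
cohomological dimension in general, and to decide which rings satisfy the
conjectured bound.

\medskip\noindent
We solve this problem for all noetherian rings. Theorem \ref{theorem-main}
shows that both stacks have cohomological dimension
$$
\sup\, \{\, w - j \mid L_j{\wedge}^w(\FW_R) \neq 0 \,\},
$$
where $\FW_R$ is Saito's module of Frobenius--Witt differentials and
$L_j{\wedge}^w$ denotes a derived exterior power over $R/p$. For an excellent
local ring with residue field $k$, however singular, this number is the
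embedding dimension plus $\dim_k \Omega^1_k$. When $k$ is perfect, the
inequality of Bhatt and Lurie holds if and only if $R$ is regular and excellent
(Corollary \ref{corollary-characterisation}). In particular, {\em every}
non-excellent regular ring violates it. The proof pulls $X^{\HT}$ back along
Frobenius, and then trades a $\mu_p$-torsor for an $\alpha_p$-torsor to reach a
stack built from linear algebra. We claim no novelty for the existence of
counterexamples, or for the upper bound for excellent regular rings. The general
formula and the characterisation appear to be new.

\begin{conventions*}
We fix a prime $p$, and grade complexes cohomologically. Stacks are
groupoid-valued functors on ordinary commutative rings, taken up to fpqc
sheafification. For a stack $\mathcal{Y}$ we put
$D(\mathcal{Y}) = \lim_{\Spec(S) \to \mathcal{Y}} D(S)$, and
$D^{\leq 0}(\mathcal{Y})$ consists of the objects whose pullbacks all lie in
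$D^{\leq 0}(S)$. The {\em cohomological dimension} $\cd(\mathcal{Y})$ is the
least $n \geq 0$ such that $R\Gamma(\mathcal{Y},-)$ carries $D^{\leq 0}$ into
$D^{\leq n}$. All dimensions take values in $\mathbf{N} \cup \{\infty\}$. Over
an $\mathbf{F}_p$-algebra, $F^*$ denotes base change along the absolute
Frobenius, and the algebra is {\em $F$-finite} if Frobenius is finite. For a
field $k$ of characteristic $p$ we write $r(k) = \dim_k \Omega^1_k$. The
components of a Witt vector $x$ are $x_0, x_1, \ldots$.
\end{conventions*}

\section{Review of the prismatization and of Frobenius--Witt differentials}
\label{section-review}

\noindent
Let $R$ be a non-zero $p$-adically complete noetherian ring, and put
$X = \mathrm{Spf}(R)$ and $A = R/p$. Choose a polynomial algebra
$P = \mathbf{Z}_{(p)}[\{t_i\}_{i \in T}]$, usually on infinitely many variables,
and a surjection $P \to R$ with kernel $I$. We give $P$ the $\delta$-structure
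with $\delta(t_i) = 0$.

\medskip\noindent
Let $S$ be a ring in which $p$ is nilpotent. A {\em Cartier--Witt divisor} on
$S$ is a map $L \to W(S)$ from an invertible module which, locally on $S$, is
multiplication by a Witt vector $\xi$ with $\xi_0$ nilpotent and $\xi_1$ a unit.
A point of $X^\Delta(S)$ is such a divisor together with a map of animated rings
from $R$ to the derived quotient $W(S)/L$. The substack $X^{\HT}$ is defined by
$\xi_0 = 0$. These are the stacks $\mathrm{WCart}_X$ and
$\mathrm{WCart}_X^{\HT}$ of \cite[\S 3]{BL}.

\medskip\noindent
We will need a presentation. Fix $\xi$, and let $C = W(S)/\xi$, a $1$-truncated
animated ring. The restriction to $P$ of any map $R \to C$ lifts to a ring map
$\alpha : P \to W(S)$. The animated $P$-algebra obtained by freely trivialising
the module map $I \to P$ has an exhaustive filtration with graded pieces
$L\mathrm{Sym}^j(I[1])$. The first two pieces assemble to $P/I$ and the others
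lie in $D^{\leq -2}$, so its $1$-truncation is $R$. Thus, once $\alpha$ is
fixed, a $P$-algebra map $R \to C$ is the same as a $P$-linear nullhomotopy of
$I \to C$, that is, an $\alpha$-linear map
$$
\beta : I \to W(S) \quad \text{with} \quad \xi\beta = \alpha|_I.
$$
An isomorphism $(\xi,\alpha,\beta) \to (\xi',\alpha',\beta')$ in $X^\Delta(S)$
consists of an isomorphism of divisors and a compatible homotopy between
$\alpha$ and $\alpha'$. In other words, it is given by $u \in W(S)^\times$ and
$h = (h^{(i)}) \in W(S)^T$ such that
\begin{equation}
\label{equation-action}
\xi' = u^{-1}\xi, \qquad
\alpha'(t_i) = \alpha(t_i) + \xi' h^{(i)}, \qquad
\beta'(f) = u\beta(f) + \frac{f(\alpha(t) + \xi' h) - f(\alpha(t))}{\xi'}.
\end{equation}
The fraction stands for the evident polynomial in $\alpha(t)$, $h$ and $\xi'$.

\medskip\noindent
The triples $(\xi,\alpha,\beta)$, with no condition on $\xi$, form an affine
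$\mathbf{Z}_{(p)}$-scheme $\Spec(B)$. The formulas \eqref{equation-action}
define an action on it of the flat affine group scheme
$\mathcal{G} = W^T \rtimes W^\times$. With $B_n = (B/(p,\xi_0)^n)[1/\xi_1]$, we
obtain
\begin{equation}
\label{equation-presentation}
X^\Delta = \colim_n\, [\Spec(B_n)/\mathcal{G}]
\quad \text{and} \quad
X^{\HT} = \colim_n\, [\Spec(B_n/\xi_0)/\mathcal{G}].
\end{equation}
Both systems begin with $\mathcal{X} := [\Spec(B_1)/\mathcal{G}]$, the reduction
of $X^{\HT}$ modulo $p$. The map $P \to B_1$ given by $f \mapsto \alpha(f)_0$ is
$\mathcal{G}$-invariant and kills $I$ and $p$, so $\mathcal{X}$ is a stack over
$A$.

\medskip\noindent
The Witt vector Frobenius $F : W \to W$ is faithfully flat. Its kernel $W[F]$ is
the divided power hull $\mathbf{G}_a^\sharp$ of the origin in $\mathbf{G}_a$,
and a Witt vector $x$ acts on it as the scalar $x_0$; see \cite[\S 3.4]{APC}.
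For an $A$-module $N$, we write $N^\sharp = \Spec(\Gamma_A(N))$ for the spectrum
of the divided power algebra. By \cite[Appendix A]{BerthelotOgus}, we have
$N^\sharp(S) = \mathrm{Hom}_A(N,\mathbf{G}_a^\sharp(S))$ for every $A$-algebra
$S$.

\medskip\noindent
The module $\FW_R$ of {\em Frobenius--Witt differentials} was defined by Saito
\cite{Saito}, following \cite{DKRZ}. It is the $A$-module generated by symbols
$w(a)$, for $a \in R$, subject to
$$
w(a+b) = w(a) + w(b) - \frac{(a+b)^p - a^p - b^p}{p}\, w(p), \qquad
w(ab) = a^p w(b) + b^p w(a).
$$
For the polynomial algebra, $\FW_P$ is free over $P/p$ on $w(p)$ and the
$w(t_i)$, and
\begin{equation}
\label{equation-w}
w(f) = \delta(f)\, w(p) + \sum\nolimits_i (\partial f/\partial t_i)^p\, w(t_i).
\end{equation}
Hence $\FW_R$ is the cokernel of
\begin{equation}
\label{equation-conormal}
\partial : F^*(I \otimes_P A) \longrightarrow \FW_P \otimes_P A, \qquad
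f \otimes 1 \longmapsto w(f),
\end{equation}
and $\FW_R/Aw(p) = F^*\Omega^1_A$. The construction commutes with localisation
and filtered colimits. For a local ring $(O,\mathfrak{m},k)$ of residue
characteristic $p$, there is an exact sequence \cite[\S 2]{Saito}
\begin{equation}
\label{equation-fibre}
0 \to F^*(\mathfrak{m}/\mathfrak{m}^2) \xrightarrow{w} \FW_O \otimes_O k \to
F^*\Omega^1_k \to 0.
\end{equation}
In particular, the fibre of $\FW_R$ at a prime $\mathfrak{p}$ containing $p$ has
dimension $\mathrm{edim}(R_\mathfrak{p}) + r(\kappa(\mathfrak{p}))$.

\section{The cohomological dimension of linear stacks}
\label{section-linear}

\noindent
This section solves a linear version of the problem, in which
\eqref{equation-conormal} is replaced by an arbitrary presentation of a module.
Here $A$ may be any non-zero noetherian ring.

\begin{notation}
\label{notation-linear}
Let $\partial : N \to E$ be a map of $A$-modules with $E$ free, and let $\Omega$
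be its cokernel. We make no finiteness assumptions. The group $E^\sharp$ acts on
$N^\sharp$ by translation through $\partial$, and we set
$$
\mathcal{L}(\partial) = [N^\sharp/E^\sharp].
$$
The formation of this stack commutes with any base change on $A$. For
$C \in D^{\leq 0}(A)$, we set
$$
\nu(C) = \sup\, \{\, w - j \mid w \geq 0, \ H^{-j}(L{\wedge}^w C) \neq 0 \,\}.
$$
\end{notation}

\subsection{Some generalities on quotient stacks}

\noindent
By a {\em quotient stack} over $A$ we mean a stack
$\mathcal{Y} = [\Spec(B)/G]$, where $B$ is an $A$-algebra and $G$ is a flat
affine group scheme over $A$. The category $D(\mathcal{Y})$ is the limit of the
categories $D(B \otimes \mathcal{O}(G)^{\otimes n})$ along the face maps, which
are flat. It therefore has a left complete $t$-structure. The heart consists of
the $G$-equivariant $B$-modules, which we call {\em sheaves}. The cohomology of
a sheaf $M$ is computed by the \v{C}ech complex
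$M \otimes_A \mathcal{O}(G)^{\otimes \bullet}$, so it commutes with filtered
colimits and with flat base change on $A$.

\begin{lemma}
\label{lemma-basic}
Let $\mathcal{Y} = [\Spec(B)/G]$ be a quotient stack over $A$.
\begin{enumerate}
\item We have $\cd(\mathcal{Y}) \leq c$ if and only if $H^i(\mathcal{Y},M) = 0$
for all sheaves $M$ and all $i > c$.
\item If $\mathcal{Y}' \to \mathcal{Y}$ is an affine map of quotient stacks,
then $\cd(\mathcal{Y}') \leq \cd(\mathcal{Y})$.
\item Faithfully flat base change on $A$ does not change $\cd(\mathcal{Y})$.
Moreover, $\cd(\mathcal{Y})$ is the supremum of the
$\cd(\mathcal{Y}_{A_\mathfrak{m}})$ over the maximal ideals $\mathfrak{m}$.
\item Let $\cdots \to B_2 \to B_1$ be surjections of $G$-equivariant
$B$-algebras such that each kernel $J_n = \ker(B_{n+1} \to B_n)$ is a
$B_1$-module. Put $\mathcal{Y}_n = [\Spec(B_n)/G]$. Then
$\cd(\colim_n \mathcal{Y}_n) = \cd(\mathcal{Y}_1)$.
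\end{enumerate}
\end{lemma}

\begin{proof}
Consider a tower of complexes whose first term and successive fibres lie in
$D^{\leq c}$. Its transition maps are surjective on $H^c$, so its derived limit
lies in $D^{\leq c}$. Applying this to
$R\Gamma(\mathcal{Y},\tau^{\geq -n}K)$ for $K \in D^{\leq 0}(\mathcal{Y})$
proves (1). Then (2) holds because affine pushforward is exact on sheaves, and
(3) follows from (2) and flat base change.

For (4), let $K = (K_n)$ lie in $D^{\leq 0}(\colim_n \mathcal{Y}_n)$. The
successive fibres of the tower $R\Gamma(\mathcal{Y}_n,K_n)$ are
$R\Gamma(\mathcal{Y}_1,K_1 \otimes^L_{B_1} J_n)$, which gives the inequality
$\leq$. Conversely, view a sheaf $M$ on $\mathcal{Y}_1$ as a sheaf on
$\mathcal{Y}$, and let $K$ be its derived pullback to
$\colim_n \mathcal{Y}_n$. The composite
$$
R\Gamma(\mathcal{Y},M) \to R\Gamma(\colim_n \mathcal{Y}_n,K) \to
R\Gamma(\mathcal{Y}_1,K_1) \to R\Gamma(\mathcal{Y}_1,M)
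$$
is an isomorphism, which gives the inequality $\geq$.
\end{proof}

\noindent
The fibres of $\mathcal{Y}$ control its cohomological dimension up to a bounded
error.

\begin{lemma}
\label{lemma-fibres}
Let $\mathcal{Y}$ be a quotient stack over $A$. If
$\cd(\mathcal{Y}_{\kappa(\mathfrak{p})}) \leq n$ for all primes $\mathfrak{p}$
of $A$, then $\cd(\mathcal{Y}) \leq n + \dim(A)$.
\end{lemma}

\begin{proof}
We may assume that $d = \dim(A)$ is finite, and use induction on $d$. Let $M$ be
a sheaf. Some product $\mathfrak{p}_1 \cdots \mathfrak{p}_s$ of minimal primes
is zero. Filtering $M$ by the subsheaves
$\mathfrak{p}_1 \cdots \mathfrak{p}_j M$, we reduce to the case where $A$ is a
domain. The case $d = 0$ is now clear. In general, the kernel and cokernel of
$M \to M \otimes_A \mathrm{Frac}(A)$ are filtered unions of sheaves killed by
non-zero elements of $A$. By induction they have no cohomology above degree
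$n + d - 1$. As $M \otimes_A \mathrm{Frac}(A)$ has none above degree $n$, the
sheaf $M$ has none above degree $n + d$.
\end{proof}

\noindent
We will want to pull back along Frobenius, which is rarely flat. The next lemma
takes the place of faithful flatness.

\begin{lemma}
\label{lemma-conservative}
Assume $pA = 0$. If $M$ is an $A$-module with $F^*M = 0$, then $M = 0$.
\end{lemma}

\begin{proof}
The functor $F^*$ commutes with base change. Each local ring of $A$ has a
faithfully flat map to a complete noetherian local ring with perfect residue
field, so we may assume that $A$ is $F$-finite. By noetherian induction we may
assume that the lemma holds for all proper quotients of $A$. Then $M = JM$ for
every non-zero ideal $J$. If $A$ is not a domain, this forces $M = 0$.
Otherwise $F_*A$ is a finite torsion-free $A$-module, so it surjects onto a
non-zero ideal $J$. Then $M = JM$ is a quotient of $F_*A \otimes_A M = 0$.
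\end{proof}

\begin{corollary}
\label{corollary-frobenius}
Assume $pA = 0$. Then $\cd(F^*\mathcal{Y}) = \cd(\mathcal{Y})$ for every
quotient stack $\mathcal{Y}$ over $A$.
\end{corollary}

\begin{proof}
The inequality $\leq$ is Lemma \ref{lemma-basic}(2). For the other one, we may
assume that $A$ is local and that $n = \cd(F^*\mathcal{Y})$ is finite. The
fibres of $F^*\mathcal{Y}$ are obtained from those of $\mathcal{Y}$ by field
extensions, so $\cd(\mathcal{Y}_{\kappa(\mathfrak{p})}) \leq n$ for all
$\mathfrak{p}$. By Lemma \ref{lemma-fibres}, $c = \cd(\mathcal{Y})$ is finite.
The functor $H^c(\mathcal{Y},-)$ is thus right exact, and it commutes with
direct sums. Hence
$$
H^c(\mathcal{Y},M) \otimes_A Q = H^c(\mathcal{Y},M \otimes_A Q)
$$
for every sheaf $M$ and every $A$-module $Q$. Taking $Q = F_*A$ gives
$F^*H^c(\mathcal{Y},M) = H^c(F^*\mathcal{Y},F^*M)$. Now Lemma
\ref{lemma-conservative} shows that $c \leq n$.
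\end{proof}

\subsection{The main theorem in the linear case}

\noindent
We return to the stacks of Notation \ref{notation-linear}.

\begin{theorem}
\label{theorem-linear}
We have $\cd(\mathcal{L}(\partial)) = \nu(\Omega)$.
\end{theorem}

\noindent
We will show that the cohomological dimension is detected by a structure sheaf,
whose cohomology is that of a Koszul complex. When $N$ is free, put
$$
K(\partial) = \big(\Gamma(N) \to \Gamma(N) \otimes E \to
\Gamma(N) \otimes \wedge^2 E \to \cdots\big),
$$
starting in degree $0$. The differential is the derivation which kills $E$ and
sends $x^{[a]}$ to $x^{[a-1]} \otimes \partial x$. We use three standard facts
about derived exterior powers \cite[I.4.3, V.4.2, VIII.2.1.2]{Illusie}. First,
\begin{equation}
\label{equation-koszul}
K(\partial) \simeq \bigoplus\nolimits_{w \geq 0}
L{\wedge}^w(\mathrm{cone}(\partial))[-w].
\end{equation}
Second, an exact triangle $C' \to C \to C''$ in $D^{\leq 0}(A)$ gives a finite
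filtration on $L{\wedge}^w C$ with graded pieces
$L{\wedge}^a C' \otimes^L L{\wedge}^{w-a} C''$. Third,
$L{\wedge}^a(C[1]) = L\Gamma^a(C)[a]$ for $C \in D^{\leq 0}(A)$. These give the
following properties of $\nu$.

\begin{lemma}
\label{lemma-nu}
If $N$ is free, then
$\nu(\Omega) = \sup\, \{\, i \mid H^i(K(\partial)) \neq 0 \,\}$. For any
$A$-module $\Omega$ we have
$$
\nu(\Omega) \geq \sup\nolimits_{\mathfrak{p}}
\dim_{\kappa(\mathfrak{p})} (\Omega \otimes_A \kappa(\mathfrak{p})).
$$
Equality holds if $\Omega$ is flat or finitely generated.
\end{lemma}

\begin{proof}
Let $C = \mathrm{cone}(\partial)$ and $Z = \ker(\partial)$. The triangle
$Z[1] \to C \to \Omega$ gives $\nu(C) \leq \nu(\Omega)$, and the triangle
$C \to \Omega \to Z[2]$ gives $\nu(\Omega) \leq \nu(C)$. The first claim now
follows from \eqref{equation-koszul}. The inequality holds because $\wedge^w$
commutes with base change.

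If $\Omega$ is flat, then $L{\wedge}^w\Omega = \wedge^w\Omega$ is flat. A flat
module with zero fibres is zero, since $A$ has a finite filtration with
quotients $A/\mathfrak{p} \subset \kappa(\mathfrak{p})$. This gives equality. If
$\Omega$ is finitely generated, we may assume that $A$ is local. We can then
choose a free presentation in which the rank of $E$ is the dimension $n$ of the
closed fibre of $\Omega$, and $K(\partial)$ vanishes in degrees above $n$.
\end{proof}

\noindent
The next lemma is proved by the \v{C}ech--de Rham argument of Bhatt and de Jong
\cite[\S 2]{BdJ}, which is insensitive to the rank of $E$.

\begin{lemma}
\label{lemma-koszul}
If $N$ is free, then
$R\Gamma(\mathcal{L}(\partial),\mathcal{O}) \simeq K(\partial)$.
\end{lemma}

\begin{proof}
Let $E(\bullet)$ be the cosimplicial module with
$E(n) = \bigoplus_{i \in [n]} E$, in which $f : [n] \to [m]$ sends the $i$-th
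summand to the $f(i)$-th. Put
$$
N(n) = \{\, (x,e_0,\ldots,e_n) \in N \oplus E(n) \mid
\partial x = e_0 + \cdots + e_n \,\},
$$
and let $\partial(n) : N(n) \to E(n)$ be the projection. Then
$N(n)^\sharp = (N^\sharp \times (E^\sharp)^{n+1})/E^\sharp$, and
$N(\bullet)^\sharp$ is the \v{C}ech nerve of
$N^\sharp \to \mathcal{L}(\partial)$. The complexes $K(\partial(n))$ form a
first quadrant double complex with terms $\Gamma(N(n)) \otimes \wedge^j E(n)$.

The row $j = 0$ computes $R\Gamma(\mathcal{L}(\partial),\mathcal{O})$. The
identity of $E(\bullet)$ is cosimplicially homotopic to zero
\cite[Example 2.16]{BdJ}: to a map $\sigma : [n] \to [1]$ one attaches the
projection onto the summands with $\sigma(i) = 0$. Such a homotopy survives the
application of $\wedge^j$ for $j > 0$, and the termwise tensor product with
$\Gamma(N(\bullet))$. So the rows $j > 0$ are acyclic, and the total complex
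computes $R\Gamma(\mathcal{L}(\partial),\mathcal{O})$.

Let $E'$ be the kernel of the sum map $E(n) \to E$; it is free. Each vertex
$[0] \to [n]$ identifies $\partial(n)$ with $\partial \oplus \mathrm{id}_{E'}$,
and hence $K(\partial(n))$ with $K(\partial) \otimes K(\mathrm{id}_{E'})$. By
\eqref{equation-koszul}, $K(\mathrm{id}_{E'})$ is the sum of $A$ and of bounded
acyclic complexes of free modules. Thus every vertex induces a
quasi-isomorphism $K(\partial) \to K(\partial(n))$. The cohomology of the
columns is therefore a constant cosimplicial module, and the total complex is
quasi-isomorphic to $K(\partial)$.
\end{proof}

\noindent
To pass from $\mathcal{O}$ to other sheaves, we use that $E^\sharp$ is
unipotent.

\begin{lemma}
\label{lemma-unipotent}
Every representation $M$ of $E^\sharp$ has an exhaustive filtration
$0 = M_{-1} \subset M_0 \subset M_1 \subset \cdots$ by subrepresentations such
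that $E^\sharp$ acts trivially on each $M_j/M_{j-1}$.
\end{lemma}

\begin{proof}
Choose a basis of $E$, and write the coaction as
$m \mapsto \sum_a \theta_a(m) \otimes e^{[a]}$, a finite sum over multi-indices.
The comodule axioms say that $\theta_0 = \mathrm{id}$ and
$\theta_a\theta_b = \theta_{a+b}$. Let $M_j$ be the set of $m$ with
$\theta_a(m) = 0$ for all $|a| > j$.
\end{proof}

\begin{lemma}
\label{lemma-finite}
If all fibres of $\Omega$ have dimension at most $n$, then
$\cd(\mathcal{L}(\partial)) \leq n + \dim(A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-fibres}, we may assume that $A$ is a field. Then $\partial$
is the direct sum of a map $Z \to 0$, an isomorphism, and the map
$0 \to \Omega$. Hence $\mathcal{L}(\partial) = Z^\sharp \times B\Omega^\sharp$
is affine over $B\Omega^\sharp$. Lemma \ref{lemma-koszul} gives
$H^i(B\Omega^\sharp,\mathcal{O}) = \wedge^i\Omega$, so
$\cd(B\Omega^\sharp) \leq n$ by Lemma \ref{lemma-unipotent}.
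\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-linear}]
We may assume that $A$ is local. Choose a surjection $N' \to N$ with $N'$ free,
and let $\partial' : N' \to E$ be the composite. Then
$\mathcal{L} = \mathcal{L}(\partial)$ is a closed substack of
$\mathcal{L}' = \mathcal{L}(\partial')$. Lemmas \ref{lemma-nu} and
\ref{lemma-koszul} give
$$
\nu(\Omega) = \sup\, \{\, i \mid H^i(\mathcal{L}',\mathcal{O}) \neq 0 \,\}.
$$

The ideal $J = \ker(\Gamma(N') \to \Gamma(N))$ is homogeneous and lies in
positive degrees. The \v{C}ech complex
$\Gamma(N') \otimes \Gamma(E)^{\otimes \bullet}$ is graded by total divided
power degree. Its summand of degree $w$ is also a summand of the \v{C}ech
complex of $\Gamma(N')/J^{w+1}$. The latter sheaf is a finite extension of
sheaves on $\mathcal{L}$. Hence $\nu(\Omega) \leq \cd(\mathcal{L})$.

Since $\cd(\mathcal{L}) \leq \cd(\mathcal{L}')$, it remains to prove that
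$c = \cd(\mathcal{L}')$ is at most $\nu(\Omega)$. We may assume that
$\nu(\Omega)$ is finite. Then $c$ is finite by Lemmas \ref{lemma-nu} and
\ref{lemma-finite}, so $H^c(\mathcal{L}',-)$ is a non-zero right exact functor.
Any sheaf $M$ is a quotient of $\Gamma(N') \otimes_A M$, with the diagonal
action. By Lemma \ref{lemma-unipotent} and the flatness of $\Gamma(N')$, this
sheaf has an exhaustive filtration with graded pieces
$\Gamma(N') \otimes_A M_j/M_{j-1}$. Each piece is a quotient of a direct sum of
copies of $\mathcal{O}$. It follows that
$H^c(\mathcal{L}',\mathcal{O}) \neq 0$, so $c \leq \nu(\Omega)$.
\end{proof}

\section{Prismatic analogues}
\label{section-prismatic}

\noindent
We now use the notation of \S \ref{section-review}; in particular $A = R/p$.
Theorem \ref{theorem-linearisation} relates the Hodge--Tate stack to a linear
stack. From it we deduce the general formula (Theorem \ref{theorem-main}), which
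we then evaluate for excellent rings and for regular rings (Corollaries
\ref{corollary-values} and \ref{corollary-characterisation}).

\subsection{A linearisation statement}
Let $\partial : N \to E$ be the presentation \eqref{equation-conormal} of
$\FW_R$, and let $\overline{\partial} : N \to E/Aw(p)$ be the induced
presentation of $F^*\Omega^1_A$.

\begin{theorem}
\label{theorem-linearisation}
There is a quotient stack $\mathcal{Z}$ over $A$ which is both a $\mu_p$-torsor
over $F^*\mathcal{X}$ and an $\alpha_p$-torsor over $\mathcal{L}(\partial)$, and
which receives an affine map from $\mathcal{L}(\overline{\partial})$.
\end{theorem}

\begin{proof}
Let $S$ be an $A$-algebra, and write $\overline{f}$ for the image in $S$ of
$f \in P$. A point of $F^*\mathcal{X}$ over $S$ is given locally by a triple
$(\xi,\alpha,\beta)$ with $\xi_0 = 0$, with $\xi_1$ a unit, and with
$\alpha(f)_0 = \overline{f}^{\,p}$. Recall that $p = V(1)$ and $p = VF = FV$ on
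$W(S)$.

We first construct one such triple. Let $\tau : P \to W(S)$ be the ring map
with $\tau(t_i) = [\overline{t}_i]$. Computing ghost components over $P$ shows
that $\tau(f) = (\overline{f},\overline{\delta(f)},\ldots)$. For $f \in I$ we
can thus write $\tau(f) = V(\gamma(f))$, and
$\gamma(f)_0 = \overline{\delta(f)}$. The map $\gamma$ is $F\tau$-linear and
satisfies $p\gamma = F\tau|_I$. So $(p,F\tau,\gamma)$ is a triple as above.

Next, every triple is fpqc locally isomorphic to one with $\xi = p$ and
$\alpha = F\tau$. Indeed, $\xi = V(v)$ for a unit $v$. Locally $v = F(u)$ for
some $u$, necessarily a unit, and then $u^{-1}\xi = V(1) = p$. Likewise the
elements $F\tau(t_i) - \alpha(t_i)$ lie in $VW(S)$, so after a faithfully flat
extension they all have the form $VF(h^{(i)}) = ph^{(i)}$.

The triples with $\xi = p$ and $\alpha = F\tau$ are those with
$\beta = \gamma + b$, where $b : I \to W[F](S)$ is $F\tau$-linear. An element
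$f \in P$ acts on $W[F](S)$ through $\overline{f}^{\,p}$, so such maps $b$ are
exactly the points of $N^\sharp(S)$. By \eqref{equation-action}, an element
$(h,u)$ of $\mathcal{G}$ preserves $\xi = p$ and $\alpha = F\tau$ if and only if
$F(u) = 1$ and $F(h^{(i)}) = 0$ for all $i$. Let $G \subset \mathcal{G}_A$ be
the subgroup so defined. It comes from $\mathbf{F}_p$, so it is flat, and we
have shown that
$$
F^*\mathcal{X} = [N^\sharp/G].
$$
For $(h,u) \in G$ we have $ph^{(i)} = 0$, so only the terms linear in $h$
survive in the fraction in \eqref{equation-action}. Also $u - 1$ lies in $W[F]$.
The action of $G$ is therefore given by $b \mapsto b'$, where
\begin{equation}
\label{equation-linear-action}
b'(f) = u_0\, b(f) + \overline{\delta(f)}\,(u - 1) +
\sum\nolimits_i \big(\overline{\partial f/\partial t_i}\big)^p\, h^{(i)}.
\end{equation}

The map $(h,u) \mapsto u_0$ is a homomorphism $G \to \mu_p$, split by the
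Teichm\"uller map. Let $G'$ be its kernel, and put
$\mathcal{Z} = [N^\sharp/G']$. This is a $\mu_p$-torsor over $F^*\mathcal{X}$.
On $G'$ the element $u - 1$ annihilates $W[F]$, so the group law is addition of
the coordinates $h^{(i)}$ and $u - 1$. The rule $w(p) \mapsto u - 1$,
$w(t_i) \mapsto h^{(i)}$ therefore identifies $G'$ with the kernel of the
faithfully flat homomorphism
$$
E^\sharp \xrightarrow{w(p)} \mathbf{G}_a^\sharp \to \alpha_p.
$$
Comparing \eqref{equation-linear-action} with \eqref{equation-w}, we see that
$G'$ acts on $N^\sharp$ through the translation action of $E^\sharp$. Hence
$\mathcal{Z}$ is an $\alpha_p$-torsor over $\mathcal{L}(\partial)$. Finally, the
subgroup of $G'$ defined by $u = 1$ is $(E/Aw(p))^\sharp$, and it is a direct
factor. So $\mathcal{L}(\overline{\partial}) \to \mathcal{Z}$ is a torsor under
an affine group scheme.
\end{proof}

\subsection{Results for noetherian rings}
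We can now prove the formula stated in the introduction.

\begin{theorem}
\label{theorem-main}
Let $R$ be a non-zero $p$-adically complete noetherian ring, and let
$X = \mathrm{Spf}(R)$. Then
$$
\cd(X^\Delta) = \cd(X^{\HT}) = \nu(\FW_R),
$$
where $\nu$ is computed over $R/p$.
\end{theorem}

\begin{proof}
By \eqref{equation-presentation} and Lemma \ref{lemma-basic}(4), both stacks
have the same cohomological dimension as $\mathcal{X}$. By Corollary
\ref{corollary-frobenius}, this equals $\cd(F^*\mathcal{X})$. The regular
representation of $\mu_p$ contains the trivial one as a summand, so every sheaf
on $F^*\mathcal{X}$ is a summand of a sheaf pushed forward from $\mathcal{Z}$.
Together with Lemma \ref{lemma-basic}(2), this gives
$\cd(F^*\mathcal{X}) = \cd(\mathcal{Z})$. By Theorem \ref{theorem-linear}, it
remains to show that $\cd(\mathcal{Z}) = \cd(\mathcal{L}(\partial))$.

The map $\pi : \mathcal{Z} \to \mathcal{L}(\partial)$ is affine, which gives the
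inequality $\leq$. For the other one, we base change to a local ring of $A$, and
we may assume that $\cd(\mathcal{Z})$ is finite. Then
$\nu(F^*\Omega^1_A) = \cd(\mathcal{L}(\overline{\partial}))$ is finite as well.
By Lemma \ref{lemma-nu}, the fibres of $F^*\Omega^1_A$ have bounded dimension,
and hence so do those of $\FW_R$. Lemma \ref{lemma-finite} now shows that
$c = \cd(\mathcal{L}(\partial))$ is finite, so $H^c(\mathcal{L}(\partial),-)$ is
right exact.

The regular representation $A[s]/(s^p)$ of $\alpha_p$ has a trivial quotient,
given by the coefficient of $s^{p-1}$. Thus every sheaf $M$ on
$\mathcal{L}(\partial)$ is a quotient of $\pi_*\pi^*M$, and
$H^c(\mathcal{L}(\partial),M)$ is a quotient of $H^c(\mathcal{Z},\pi^*M)$. Hence
$c \leq \cd(\mathcal{Z})$.
\end{proof}

\noindent
To evaluate the formula for regular rings we need the following lemma. Under
finiteness assumptions it is part of Saito's regularity criterion \cite{Saito}.

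\begin{lemma}
\label{lemma-regular}
If $R$ is regular, then $\FW_R$ is a flat $A$-module.
\end{lemma}

\begin{proof}
We use the following criterion \cite[\S 5]{AvramovFoxby}: over a noetherian
ring, an object of $D^{\leq 0}$ whose derived fibres all lie in degree $0$ is a
flat module.

Let $\kappa$ be the residue field of a prime of $R$. Let $\mathfrak{m}$ and
$\mathfrak{n}$ be the maximal ideals of the corresponding local rings of $R$ and
$P$. The first ring is regular and the second is a filtered colimit of regular
local rings. So the cotangent complexes are
$L_{\kappa/R} = \mathfrak{m}/\mathfrak{m}^2[1]$ and
$L_{\kappa/P} = \mathfrak{n}/\mathfrak{n}^2[1]$. The transitivity triangle shows
that $L_{R/P} \otimes^L_R \kappa$ lies in degree $-1$, and that
$I \otimes_P \kappa \to \mathfrak{n}/\mathfrak{n}^2$ is injective. By the
criterion, $I/I^2$ is flat over $R$, so $N$ is flat over $A$. By
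\eqref{equation-fibre} for the local rings of $P$, the map $\partial$ is
injective on every fibre. Applying the criterion to $\mathrm{cone}(\partial)$
finishes the proof.
\end{proof}

\noindent
We will also use a consequence of Lazard's theorem. Let $\Omega$ be a flat
module over a local ring $O$, and let $O^n \to \Omega$ be injective on the
closed fibre. Then this map is a filtered colimit of split injections into
finite free modules. It is therefore injective on all fibres, and its cokernel
is flat.

\begin{corollary}
\label{corollary-values}
Let $R$ be a $p$-adically complete noetherian local ring with residue field $k$.
\begin{enumerate}
\item We have $\cd(X^{\HT}) \geq \mathrm{edim}(R) + r(k)$, with equality if
$R/p$ is excellent.
\item If $R$ is regular and $p = 0$ in $R$, then
$\cd(X^{\HT}) = r(\mathrm{Frac}(R))$.
\item If $R$ is regular and $p \neq 0$ in $R$, then
$\cd(X^{\HT}) = 1 + \max_{\mathfrak{p}} r(\kappa(\mathfrak{p}))$, where
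$\mathfrak{p}$ runs over the primes minimal over $pR$.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequality in (1) follows from Theorem \ref{theorem-main}, Lemma
\ref{lemma-nu} and \eqref{equation-fibre}. For the equality, we may assume that
$r(k)$ is finite. Kunz \cite[\S 2]{Kunz} proved that a noetherian local
$\mathbf{F}_p$-algebra with $F$-finite residue field is excellent if and only if
it is $F$-finite. So $\Omega^1_A$ is finitely generated, and hence so is
$\FW_R$. Its largest fibre is then the closed one, and Lemma \ref{lemma-nu}
applies.

If $R$ is regular, then $\FW_R$ is flat, so $\cd(X^{\HT})$ is the supremum of
the dimensions of its fibres. By the remark preceding the corollary, these
dimensions do not decrease under generisation. Evaluating
\eqref{equation-fibre} at the minimal primes of $A$ gives (2) and (3).
\end{proof}

\noindent
The next corollary says exactly when the conjecture of Bhatt and Lurie holds;
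their setting is $r(k) = 0$.

\begin{corollary}
\label{corollary-characterisation}
Let $R$ be a $p$-adically complete noetherian local ring whose residue field $k$
has $r(k) < \infty$. Then
$$
\cd(X^{\HT}) \geq \dim(R) + r(k),
$$
with equality if and only if $R$ is regular and excellent.
\end{corollary}

\begin{proof}
Put $n = \dim(R) + r(k)$. Corollary \ref{corollary-values}(1) gives the
inequality, and gives equality when $R$ is regular and excellent.

Conversely, assume that $\cd(X^{\HT}) = n$. The same corollary shows that
$\mathrm{edim}(R) = \dim(R)$, so $R$ is regular. Thus $\FW_R$ is flat, its
closed fibre has dimension $n$, and all its fibres have dimension at most $n$.
Choose a map $A^n \to \FW_R$ which is bijective on the closed fibre. It is
injective on all fibres, and its cokernel is flat. The cokernel thus has zero
fibres, and so vanishes.

It follows that $F^*\Omega^1_A$ is finitely generated. Hence there is a finitely
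generated submodule $M \subset \Omega^1_A$ with $F^*(\Omega^1_A/M) = 0$, and
Lemma \ref{lemma-conservative} gives $M = \Omega^1_A$. By a theorem of Fogarty
\cite[Proposition 1]{Fogarty}, a noetherian $\mathbf{F}_p$-algebra with finitely
generated $\Omega^1$ is $F$-finite. So $A$ is excellent by Kunz's theorem. A
noetherian ring which is complete along an ideal with quasi-excellent quotient
is quasi-excellent \cite{KuranoShimomoto}. Thus $R$ is quasi-excellent, and,
being regular, it is excellent.
\end{proof}

\noindent
We end with two examples built from classical non-excellent discrete valuation
rings; see \cite{DattaSmith} for these rings, and \cite{Li} for their use
against the conjecture. The first shows that, for regular rings of positive
dimension, every value allowed by Corollary \ref{corollary-characterisation}
occurs.

\begin{example}
\label{example-regular}
Let $k$ be a perfect field of characteristic $p$, let $d \geq 1$, and let
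$m \in \mathbf{N} \cup \{\infty\}$. Choose $m$ series $u_i \in k[[t]]$ which are
algebraically independent over $k(t)$. Then $O = k[[t]] \cap k(t,u_1,u_2,\ldots)$
is a discrete valuation ring with uniformiser $t$ and residue field $k$. The
localisation $R$ of $O[y_2,\ldots,y_d]$ at $(t,y_2,\ldots,y_d)$ is regular of
dimension $d$. Corollary \ref{corollary-values}(2) gives $\cd(X^{\HT}) = d + m$.
\end{example}

\noindent
The second shows that $\nu(\FW_R)$ cannot be replaced in Theorem
\ref{theorem-main} by the largest dimension of a fibre.

\begin{example}
\label{example-fibres}
Let $k$ be as above, let $z \in k[[t]]$ be transcendental over $k(t)$, and put
$u = z^p$. Let $O = k[[t]] \cap k(t,u)$ and $R = O[z] = O[Z]/(Z^p - u)$. Then
$R$ is a noetherian local domain of dimension $1$ with fraction field
$K = R[1/t]$.

Frobenius is faithfully flat on $O$, so $\Omega^1_O$ is flat by Lemma
\ref{lemma-regular}. It therefore embeds in
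$O[1/t]\,\mathrm{d}t \oplus O[1/t]\,\mathrm{d}u$. The derivation $d/dt$ of
$k[[t]]$ kills $u$ and preserves $O$, so the coefficient of $\mathrm{d}t$ always
lies in $O$. If $z_n \in k[t]$ is the truncation of $z$ modulo $t^n$, then
$u = z_n^p + t^{pn}u_n$ with $u_n \in O$, whence
$\mathrm{d}u = t^{pn}\mathrm{d}u_n$. It follows that
$\Omega^1_O = O\,\mathrm{d}t \oplus O[1/t]\,\mathrm{d}u$, and so
$$
\Omega^1_R = R\,\mathrm{d}t \oplus R\,\mathrm{d}z \oplus (K/R)\,\mathrm{d}u
\quad \text{and} \quad
\FW_R = F^*\Omega^1_R \cong R^2 \oplus K/R.
$$
Both fibres of this module have dimension $2$, but its third exterior power is
non-zero. Theorems \ref{theorem-main} and \ref{theorem-linear}, together with
Lemma \ref{lemma-finite}, give $\cd(X^{\HT}) = 3$.
\end{example}

\end{document}
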